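# Invertibility of inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all graphons $W$ and all densities $\rho_n$ bounded away from $1$ for which the adjacency matrix of $\mathbb G(n,\rho_nW)$ is asymptotically almost surely invertible. Only two things can go wrong: there may be isolated vertices, or a positive proportion of the vertices may violate Hall's condition. We also characterize the graphons whose random graph process becomes invertible exactly when its last isolated vertex disappears, and we extend the Costello–Vu rank formula to this setting. The proof counts kernel vectors modulo a prime by Fourier analysis, and locates the significant terms by passing to weak\* limits.

## 1 Introduction

Whether a discrete random matrix is singular is a basic question of random matrix theory, going back to Komlós [13]. Call a graph *invertible* if its adjacency matrix is nonsingular over $\mathbb R$, and define the *rank* of a graph as the rank of that matrix.

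For the binomial random graph the picture is complete. Costello, Tao and Vu [4] proved that $\mathbb G(n,1/2)$ is invertible asymptotically almost surely (a.a.s.). Costello and Vu [5] showed that for $(\frac12+\varepsilon)\frac{\ln n}{n}\le\rho\le\frac12$, the rank of $\mathbb G(n,\rho)$ a.a.s. equals the number of non-isolated vertices. Addario-Berry and Eslava [1] proved that the random graph process becomes invertible when it loses its last isolated vertex. Basak and Rudelson [2] gave a quantitative form of this transition, and Glasgow, Kwan, Sah and Sawhney [10] described the rank at constant average degree.

Much less is known when the entries have different distributions and may vanish identically. Wood's theorem on symmetric matrices [17] allows different distributions, but needs the entries to be uniformly non-degenerate. Rudelson and Zeitouni [16] and Cook [3] treat non-symmetric matrices with zeros in the variance profile, under sufficient conditions which force every row to have linearly many random entries. In this paper we find a necessary and sufficient condition for the standard model of inhomogeneous random graphs. We know of no earlier criterion, proved or conjectured, even at constant density.

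Let $\Omega=[0,1]$ carry the Lebesgue measure $\mu$. A *graphon* is a symmetric measurable function $W:\Omega^2\to[0,1]$ (see [14]), and the *degree* of $x\in\Omega$ is $d(x)=\int W(x,y)\,d\mu(y)$. Take independent uniform random variables $X_i$ for $i\in[n]$, called *types*, and $U_{ij}$ for $i<j$, all with values in $[0,1]$. For $t\in[0,1]$, let $G_t$ be the graph on $[n]$ in which $ij$ is an edge if
$$U_{ij}\le t\,W(X_i,X_j).$$
The distribution of $G_t$ is denoted by $\mathbb G(n,tW)$. As $t$ increases, the edges of $G_1$ appear in a uniformly random order. We call $(G_t)$ the *$W$-random graph process*.

Connectivity in this model was studied by Devroye and Fraiman [6] and by Hladký and Viswanathan [11], and its hitting time by Gacitúa Fuentes, Kiwi and Pavez-Signé [8]. Garbe, Hladký and Piga [9] characterized Hamiltonicity of $\mathbb G(n,W)$.

### 1.1 Two obstacles

The first obstacle to invertibility is an isolated vertex. The expected number of isolated vertices of $G_t$ is approximately
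$$J_n(t):=n\int e^{-nt\,d(x)}\,d\mu(x).$$
Write $D(\alpha)=\{x:d(x)\le\alpha\}$. We say that $W$ has a *light tail* if $\mu(D(\alpha))=o(\alpha)$ as $\alpha\to0$. This is the degree condition of [11].

The second obstacle is global.

**Definition 1.1.** A *barrier* is a measurable partition $\Omega=A\sqcup B\sqcup C$ such that $W=0$ almost everywhere on $A\times(A\cup B)$. It is a *peninsula* if $\mu(A)>0$ and $\mu(A)\ge\mu(C)$. The *deficiency* $\operatorname{def}(W)$ is the supremum of $\mu(A)-\mu(C)$ over all barriers.

Peninsulae were introduced, in an equivalent form, in [9]. For $Y\subseteq\Omega$ write $V_Y=\{i:X_i\in Y\}$. For any barrier, almost surely all neighbours of $V_A$ lie in $V_C$. Hence
$$n-\operatorname{rank}(G_t)\ge|V_A|-|V_C|.\tag{1}$$

### 1.2 Main results

In Theorems 1.2 and 1.4, $\rho=\rho_n$ is any sequence with $0<\rho\le1-c$, where $c\in(0,\frac12]$ is fixed.

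**Theorem 1.2.** *For every graphon $W$ the following are equivalent.*

- *(a) $\mathbb G(n,\rho W)$ is a.a.s. invertible.*
- *(b) $\mathbb G(n,\rho W)$ a.a.s. has a perfect fractional matching.*
- *(c) $W$ has no peninsula and $J_n(\rho)\to0$.*

Let $\tau$ be the first time at which $G_t$ has no isolated vertex, with $\tau=\infty$ if there is no such time.

**Theorem 1.3.** *For every graphon $W$ the following are equivalent.*

- *(a) A.a.s. $\tau<\infty$ and $G_\tau$ is invertible.*
- *(b) $W$ has a light tail and no peninsula.*

Both theorems rest on the first part of the next one.

**Theorem 1.4.** *Let $W$ be a graphon and suppose that $n\rho\to\infty$.*

- *(i) Suppose that $W$ has a light tail and no peninsula, and that $\sqrt\rho\,J_n(\theta\rho)\to0$ for some $\theta\in(0,1)$. Then a.a.s. the rank of $\mathbb G(n,\rho W)$ equals its number of non-isolated vertices.*
- *(ii) Without any assumption on $W$, we have $\frac1n\operatorname{rank}\mathbb G(n,\rho W)\to1-\operatorname{def}(W)$ in probability.*

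For example, suppose that $W$ has no peninsula and that $d$ has essential infimum $d_0>0$. Then invertibility has a sharp threshold at $\rho=\frac{\ln n}{d_0n}$, and the rank formula holds for $\rho\ge(\frac12+\varepsilon)\frac{\ln n}{d_0n}$. For $W\equiv1$ this is the theorem of Costello and Vu. In contrast, for $W(x,y)=(xy)^\beta$ with $0<\beta<1$, the graph is a.a.s. invertible exactly when $\rho\,n^{1-\beta}\to\infty$.

#### 1.2.1 Necessity of the conditions

A nonzero term in the expansion of the determinant gives a spanning subgraph whose components are edges and cycles. Such a subgraph supports a perfect fractional matching. So (a) implies (b) in Theorem 1.2.

Suppose that $(A,B,C)$ is a peninsula. By the central limit theorem, $|V_A|>|V_C|$ with probability at least $\frac12-o(1)$. On this event no $G_t$ has a perfect fractional matching, so no $G_t$ is invertible. The necessity of the degree conditions will follow from Lemma 2.2.

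#### 1.2.2 Outline of the proof

We reduce the matrix modulo an odd prime $p$, bound the expected size of its kernel independently of $p$, and let $p\to\infty$. This route to invertibility was taken by Huang [12] and Mészáros [15] for random regular graphs. As in Wood's work [17], we expand the expected size of the kernel as a Fourier sum over pairs of vectors $u,v$.

The terms in which $u$ or $v$ has small support add up to a count of sparse kernel vectors. These are ruled out in Section 3, which deals with the vertices of low degree.

For any other term to matter, the vectors $(u_i,v_i)\in\mathbb F_p^2$ must be orthogonal across almost all potential edges. In a weak\* limit they give a subspace $L(x)\subseteq\mathbb F_p^2$ at each point $x$, and the dimensions of these subspaces define a barrier. If there is no peninsula, there are too few such terms to contribute. This is shown in Section 4. The device of reading off a barrier (a half-integral vertex cover) from the supports of weak\* limits is due to [9], building on [7].

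Section 5 proves Theorems 1.4 and 1.2, and Section 6 proves Theorem 1.3.

## 2 Preliminaries

All sets and functions are measurable. Let $M$ be the adjacency matrix of $G_\rho$. Let $M'$ be obtained from $M$ by putting a $1$ in the diagonal entry of each isolated vertex. Then $M'$ is nonsingular if and only if the rank of $G_\rho$ equals its number of non-isolated vertices.

We use the standard bound
$$\sum_{s\le\delta n}\binom ns p^s\le(ep/\delta)^{\delta n}\qquad(0<\delta\le1).\tag{2}$$

### 2.1 Graphons with a light tail

A set $Y\subseteq\Omega$ is *closed* if $W=0$ almost everywhere on $Y\times(\Omega\setminus Y)$. A *component* is a closed set of positive measure which is not a disjoint union of two closed sets of positive measure.

**Lemma 2.1.** *Suppose that $W$ has a light tail.*

- *(i) We have $d>0$ almost everywhere. There is a constant $C_0$ with $tJ_n(t)\le C_0$ for all $n$ and all $t>0$. Moreover, $t_nJ_n(t_n)\to0$ whenever $nt_n\to\infty$.*
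- *(ii) $\Omega$ can be partitioned into finitely many components.*

*Proof.* There is $C_0$ with $\mu(D(\alpha))\le C_0\alpha$ for all $\alpha\ge0$. We have
$$tJ_n(t)=\int_0^\infty e^{-s}\,nt\,\mu\big(D(s/(nt))\big)\,ds .$$
The integrand is at most $C_0se^{-s}$ and tends to $0$ as $nt\to\infty$. This proves (i).

If $Y$ is closed, then almost every point of $Y$ has degree at most $\mu(Y)$, so $\mu(Y)\le\mu(D(\mu(Y)))$. Hence the measures of non-null closed sets are bounded away from $0$. A partition into the largest possible number of such sets proves (ii). ∎

By Hölder's inequality, $J_n$ is log-convex. In particular,
$$\sqrt t\,J_n(3t/4)\le\big(J_n(t)\cdot tJ_n(t/2)\big)^{1/2}.\tag{3}$$

### 2.2 Isolated vertices

**Lemma 2.2.** *Let $t=t_n\in(0,1]$.*

- *(i) If a.a.s. $G_t$ has no isolated vertex, then $W$ has a light tail.*
- *(ii) Suppose that $W$ has a light tail, and that along some subsequence $t\to0$ and $J_n(t)\ge\lambda>0$. Along this subsequence, the probability that $G_t$ has no isolated vertex is at most $\frac1{1+\lambda}+o(1)$.*

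*Proof.* (i) By monotonicity it suffices to show that $n\mu(D(1/n))\to0$. Otherwise there is $\eta\in(0,1)$ such that, for infinitely many $n$, some set $Y\subseteq D(1/n)$ has measure $\eta/n$. Consider the event that $V_Y=\{i\}$ and $i$ is isolated. These $n$ events are disjoint, and each has probability at least $\frac\eta n(1-\frac2n)^{n-1}$. Their union has probability bounded away from $0$, a contradiction.

(ii) Put
$$Y=\big\{x:nt\,d(x)\le\min(t^{-1/2},2\ln n)\big\},\qquad J'=n\int_Ye^{-nt\,d}\,d\mu .$$
By Lemma 2.1,
$$J_n(t)-J'\le\tfrac1n+e^{-1/(2\sqrt t)}J_n(t/2)=o(1).$$
Let $Z$ count the isolated vertices in $V_Y$. Uniformly on $Y$ we have $(1-td)^{n-1}=(1+o(1))e^{-ntd}$, so $\mathbf EZ=(1+o(1))J'$.

Given two vertices of types $x,y\in Y$, a third vertex is adjacent to neither with probability at most $1-td(x)-td(y)+t^2d(x)$. Since $nt^2d(x)\le\sqrt t\to0$, we get $\mathbf E[Z(Z-1)]\le(1+o(1))J'^2$. The claim follows from $\mathbf P[Z>0]\ge(\mathbf EZ)^2/\mathbf E[Z^2]$. ∎

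### 2.3 Functional analysis

We use three standard facts about uniformly bounded sequences of functions on a set $Y\subseteq\Omega$. First, every such sequence has a weak\* convergent subsequence. Second, if $f_k\to f$ and $g_k\to g$ weak\*, then
$$\iint W(x,y)f_k(x)g_k(y)\to\iint W(x,y)f(x)g(y),$$
because the operator with kernel $W$ is compact on $L^2$. Third, if $h$ is continuous and concave on a simplex, then $f\mapsto\int h(f)$ is weak\* upper semicontinuous on functions with values in that simplex. This follows from Mazur's lemma.

## 3 Kernel vectors of small support

**Proposition 3.1.** *Assume the hypotheses of Theorem 1.4(i), and let $p$ be a prime. There is $\delta>0$ such that the expected number of $v\in\mathbb F_p^n$ with $M'v=0$ and $1\le|\operatorname{supp}v|\le\delta n$ tends to $0$.*

*Proof.* Choose $\varepsilon\in(0,\frac14]$ with $(1-\varepsilon)(1-2\varepsilon)\ge\theta$, and put $\gamma=c/16$. Using the light tail, choose $\alpha_0>0$ and then $\delta\in(0,\frac12]$ so that
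$$p\,\mu(D(\alpha))\le\gamma\varepsilon\alpha\quad(0\le\alpha\le\alpha_0),\qquad (ep/\delta)^\delta\le e^{\gamma\varepsilon\alpha_0}.\tag{4}$$
We may assume that $n\rho\ge1$. Let $S$ denote the support of $v$, and let $s=|S|$.

**Claim A.** *The vectors with $1\le s\le\varepsilon/\rho$ contribute $o(1)$.*

*Proof of Claim A.* For $j\notin S$ let $k_j$ be the number of neighbours of $j$ in $S$, and let $e(S)$ be the number of edges inside $S$. If $M'v=0$, then no $k_j$ equals $1$, and no vertex of $S$ is isolated. Call this event $\mathcal E_S$.

On $\mathcal E_S$ we have $2e(S)+\sum_jk_j\ge s$. So, with $\omega=\sqrt{\varepsilon/(s\rho)}\ge1$,
$$\mathbf 1_{\mathcal E_S}\le\omega^{-s}\,\omega^{2e(S)}\prod_{j\notin S}\omega^{k_j}\mathbf 1_{k_j\ne1}.$$
Condition on the types of the vertices of $S$. The factors on the right are then independent, and
$$\mathbf E\,\omega^{2e(S)}\le(1+\rho\omega^2)^{s^2/2}\le e^s.$$

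Condition also on $X_j$, and put $\lambda=\rho\sum_{i\in S}W(X_i,X_j)$. Then $\omega\lambda\le\omega^2\lambda\le\varepsilon$, and therefore
$$\mathbf E\big[\omega^{k_j}\mathbf 1_{k_j\neq1}\big]\le e^{-\lambda}+\sum_{k\ge2}\frac{(\omega\lambda)^k}{k!}\le1-\lambda+\tfrac32\omega^2\lambda^2\le1-(1-2\varepsilon)\lambda .$$
The average of $\lambda$ over $X_j$ is $\rho\sum_{i\in S}d(X_i)$. There are at least $(1-\varepsilon)n$ vertices $j\notin S$. Averaging over the types of $S$ as well, we obtain
$$\mathbf P[\mathcal E_S]\le(e/\omega)^s\,\mathbf E\exp\Big(-\theta n\rho\sum_{i\in S}d(X_i)\Big)=\Big(\frac{eJ_n(\theta\rho)}{\omega n}\Big)^s .$$
At most $(enp/s)^s$ vectors have support of size $s$. Their contribution is at most
$$\Big(\frac{e^2p\,J_n(\theta\rho)}{s\omega}\Big)^s\le\big(e^2p\,\varepsilon^{-1/2}\sqrt\rho\,J_n(\theta\rho)\big)^s .$$
The base does not depend on $s$ and tends to $0$, so the sum over $s\ge1$ is $o(1)$. ◀

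**Claim B.** *The vectors with $\varepsilon/\rho<s\le\delta n$ contribute $o(1)$.*

*Proof of Claim B.* Let $m=\lfloor\varepsilon/\rho\rfloor+1$. Then $m\le s$, $\varepsilon<m\rho\le2$ and $(1-\rho)^{m-1}\ge\frac12$.

Fix $v$, a set $S'\subseteq S$ of size $m$, and a vertex $j\notin S$. Condition on all types, and put $\lambda=\rho\sum_{i\in S'}W(X_i,X_j)\le2$. The vertex $j$ has no neighbour in $S'$ with probability at least $c/2$. It has exactly one with probability at least $\lambda/2$. Thus $\sum_{i\in S'}M_{ji}v_i$ is zero with probability at least $c\lambda/4$, and nonzero with probability at least $c\lambda/4$. Whatever the other entries of row $j$ are, $(M'v)_j\ne0$ with probability at least $c\lambda/4$.

Given only the types of $S$, these events are independent for the at least $n/2$ vertices $j\notin S$. Hence
$$\mathbf P\big[M'v=0\,\big|\,(X_i)_{i\in S}\big]\le\exp\Big(-2\gamma n\rho\sum_{i\in S'}d(X_i)\Big)\le e^{-\gamma\varepsilon nd_*}\prod_{i\in S'}e^{-\gamma n\rho\,d(X_i)},$$
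where $d_*=\min_{i\in S'}d(X_i)$.

We apply this to a set $S'$ of $m$ vertices of $S$ whose types have the largest degrees. All types of $S\setminus S'$ then lie in $D(d_*)$. Summing over $S'$, over $S\setminus S'$ and over $v$, we bound the contribution by
$$\binom nm p^m\;\mathbf E\Big[\prod_{i=1}^me^{-\gamma n\rho\,d(X_i)}\cdot e^{-\gamma\varepsilon nd_*}\sum_{k\le\delta n}\binom nk\big(p\,\mu(D(d_*))\big)^k\Big],$$
where now $d_*=\min_{i\le m}d(X_i)$.

The inner sum is at most $e^{\gamma\varepsilon nd_*}$. For $d_*\le\alpha_0$ this follows from the binomial theorem and (4). For $d_*>\alpha_0$ it follows from (2) and (4). So the contribution is at most
$$\Big(\frac{ep\,J_n(\gamma\rho)}m\Big)^m\le\big(ep\,\varepsilon^{-1}\rho\,J_n(\gamma\rho)\big)^m .$$
This tends to $0$ by Lemma 2.1(i). ◀

The two claims prove the proposition. ∎

## 4 Configurations of low energy

Fix an odd prime $p$. Equip $\Sigma=\mathbb F_p^2$ with the non-degenerate symmetric form
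$$\langle a,b\rangle=a_1b_2+a_2b_1 .$$
Since $\langle a,a\rangle=2a_1a_2$, the only lines $\ell$ with $\ell=\ell^\perp$ are the two coordinate axes $L_1$ and $L_2$.

Let $Y$ be a closed set. A *configuration* is a map $z:V_Y\to\Sigma$, and its *energy* is
$$H(z)=\sum_{\substack{i<j\\ i,j\in V_Y}}W(X_i,X_j)\,\mathbf 1_{\langle z_i,z_j\rangle\ne0}.$$
We want to count the configurations of small energy. We first solve the corresponding continuous problem.

### 4.1 Profiles

A *profile* $\pi$ assigns to each $x\in Y$ a probability distribution $(\pi_a(x))_{a\in\Sigma}$. Let $h$ denote Shannon entropy to base $p$, and define
$$Q(\pi)=\sum_{\langle a,b\rangle\neq0}\iint_{Y^2}W(x,y)\pi_a(x)\pi_b(y)\,d\mu^2,\qquad \operatorname{Ent}(\pi)=\int_Yh(\pi(x))\,d\mu .$$
We say that $\pi$ is *$\delta$-far from the axes* if $\sum_{a\notin L_k}\int_Y\pi_a\,d\mu\ge\delta$ for both $k=1$ and $k=2$.

**Lemma 4.1.**

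- *(i) Let $Y=\Omega$. For every $\xi>0$ there is $\beta>0$ such that $Q(\pi)\le\beta$ implies $\operatorname{Ent}(\pi)\le1+\operatorname{def}(W)+\xi$.*
- *(ii) Suppose that $W$ has no peninsula and that $Y$ is a component. For every $\delta>0$ there is $\beta>0$ such that $\operatorname{Ent}(\pi)\le\mu(Y)-\beta$ whenever $\pi$ is $\delta$-far from the axes and $Q(\pi)\le\beta$.*

*Proof.* Suppose that one of the statements fails. Take counterexamples with $\beta\to0$, and let $\pi$ be a weak\* limit of a subsequence. By Section 2.3, $\pi$ is a profile with $Q(\pi)=0$. In case (i) it satisfies $\operatorname{Ent}(\pi)\ge1+\operatorname{def}(W)+\xi$. In case (ii) it is $\delta$-far from the axes and satisfies $\operatorname{Ent}(\pi)\ge\mu(Y)$.

For $x\in Y$ let $L(x)$ be the span of $\{a:\pi_a(x)>0\}$. Since $Q(\pi)=0$,
$$L(x)\perp L(y)\quad\text{for almost every }(x,y)\in Y^2\text{ with }W(x,y)>0.\tag{5}$$
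Let $A$ be the set of $x\in Y$ with $\dim L(x)=2$, let $C$ be the set of $x\in Y$ with $\dim L(x)=0$, and let $B=\Omega\setminus(A\cup C)$. The dimensions of two orthogonal subspaces add up to at most $2$, and $Y$ is closed. So $(A,B,C)$ is a barrier. As $h(\pi(x))\le\dim L(x)$, we get
$$\operatorname{Ent}(\pi)\le\mu(Y)+\mu(A)-\mu(C).$$
This is a contradiction in case (i).

In case (ii) it gives $\mu(A)\ge\mu(C)$. There is no peninsula, so $\mu(A)=\mu(C)=0$. For a line $\ell$ put $Y_\ell=\{x\in Y:L(x)=\ell\}$. By (5), $W$ vanishes almost everywhere on $Y_\ell\times(\Omega\setminus Y_{\ell^\perp})$.

If $\ell\ne\ell^\perp$, then $Y_\ell$ and $Y_{\ell^\perp}$ are both null. Otherwise the larger of them, as $A$, and the other, as $C$, would define a peninsula. So, up to a null set, $Y$ is the disjoint union of the closed sets $Y_{L_1}$ and $Y_{L_2}$. One of these is null because $Y$ is a component. Thus $\pi$ is supported on a single axis, a contradiction. ∎

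### 4.2 Counting configurations

Write a configuration as $z_i=(u_i,v_i)$, with $u,v\in\mathbb F_p^{V_Y}$.

**Proposition 4.2.**

- *(i) Let $Y=\Omega$ and $\xi>0$. There is $\eta>0$ such that a.a.s. at most $p^{(1+\operatorname{def}(W)+2\xi)n}$ configurations satisfy $H(z)\le\eta n^2$.*
- *(ii) Suppose that $W$ has no peninsula, that $Y$ is a component, and that $\delta>0$. There is $\eta\in(0,1)$ such that a.a.s. at most $p^{|V_Y|-\eta n}$ configurations satisfy $H(z)\le\eta n^2$ and $|\operatorname{supp}u|,|\operatorname{supp}v|>\delta n$.*

*Proof.* Take $\beta\le1$ from Lemma 4.1, applied with $\delta/2$ in case (ii), and let $\eta=\beta/4$. Partition $Y$ into sets $Y_1,\dots,Y_q$ of positive measure so that $\int_{Y^2}|W-W'|\le\beta/4$, where $W'$ is obtained by averaging $W$ over each $Y_k\times Y_l$. By Chebyshev's inequality, a.a.s.
$$|V_{Y_k}|=(\mu(Y_k)+o(1))n\quad\text{for all }k,\qquad\sum_{\substack{i\ne j\\ i,j\in V_Y}}|W-W'|(X_i,X_j)\le\frac{\beta n^2}3 .$$
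Assume that these estimates hold.

To a configuration $z$ associate the profile $\pi^z$ which on $Y_k$ equals the empirical distribution of $z$ on $V_{Y_k}$. Replacing $W$ by $W'$ does not change $Q(\pi^z)$. Hence, uniformly in $z$,
$$Q(\pi^z)=\frac1{n^2}\sum_{\substack{i\ne j\\ i,j\in V_Y}}W'(X_i,X_j)\mathbf 1_{\langle z_i,z_j\rangle\ne0}+o(1)\le\frac{2H(z)}{n^2}+\frac\beta3+o(1).$$
So $H(z)\le\eta n^2$ implies $Q(\pi^z)\le\beta$ for large $n$. If both supports have size more than $\delta n$, then $\pi^z$ is also $\delta/2$-far from the axes.

There are at most $(n+1)^{qp^2}$ different profiles $\pi^z$. By the entropy bound for multinomial coefficients, each such profile $\pi$ comes from at most $p^{(\operatorname{Ent}(\pi)+o(1))n}$ configurations. Both assertions now follow from Lemma 4.1. ∎

## 5 Proofs of Theorems 1.4 and 1.2

Fix an odd prime $p$. Put $\chi(a)=\exp(2\pi\mathrm ia/p)$ and $\kappa=8c/p^2<\frac12$. We write $\mathbf E_X$ for expectation conditional on the types.

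### Step 1: Bounding the Fourier terms

Let $q_{ij}=\rho W(X_i,X_j)\le1-c$. For $a\in\mathbb F_p\setminus\{0\}$,
$$|\mathbf E_X\chi(aM_{ij})|^2=1-4q_{ij}(1-q_{ij})\sin^2(\pi a/p)\le e^{-2\kappa q_{ij}}.\tag{6}$$

Let $Y$ be closed, and let $M_Y$ and $M'_Y$ be the principal submatrices indexed by $V_Y$. Almost surely no edge leaves $V_Y$. For a configuration $z=(u,v)$ we have $u^{\mathsf T}M_Yv=\sum_{i<j}M_{ij}\langle z_i,z_j\rangle$. So (6) gives
$$|\mathbf E_X\chi(u^{\mathsf T}M_Yv)|\le e^{-\kappa\rho H(z)}.\tag{7}$$

For $M'$ we expand the effect of the diagonal:
$$\chi(u^{\mathsf T}M'_Yv)=\sum_{T\subseteq V_Y}\prod_{i\in T}\big(\chi(u_iv_i)-1\big)\cdot\mathbf 1_{\text{all vertices of }T\text{ are isolated}}\cdot\chi(u^{\mathsf T}M_Yv).$$
For fixed $T$, the expectation of the last two factors is a product over pairs of vertices. A pair meeting $T$ contributes $1-q_{ij}\le e^{-\kappa q_{ij}}e^{-q_{ij}/2}$, and the other pairs are bounded as before. Put $w_i=\sum_{j\ne i}q_{ij}$. The sum of $q_{ij}$ over the pairs meeting $T$ is at least $\frac12\sum_{i\in T}w_i$. Summing over $T$ gives
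$$|\mathbf E_X\chi(u^{\mathsf T}M'_Yv)|\le\Lambda\,e^{-\kappa\rho H(z)},\qquad\text{where }\ \Lambda:=\prod_{i=1}^n\big(1+2e^{-w_i/4}\big).\tag{8}$$
If $d>0$ almost everywhere and $n\rho\to\infty$, then dominated convergence gives
$$\mathbf E\ln\Lambda\le2n\int(1-\rho d/8)^{n-1}\,d\mu=o(n).\tag{9}$$

### Step 2: Proof of Theorem 1.4(i)

By Lemma 2.1, $\Omega$ splits into finitely many components, say $k$ of them. Fix a component $Y$ and put $r=|V_Y|$. Choose $\delta>0$ small enough that Proposition 3.1 holds and $(ep/\delta)^{2\delta}\le p^{\mu(Y)/4}$. Take $\eta$ from Proposition 4.2(ii).

Let $\mathcal G$ be the event that the conclusion of Proposition 4.2(ii) holds, that $r\ge\mu(Y)n/2$, and that $\Lambda\le p^{\eta n/2}$. This event depends only on the types. By (9) and Markov's inequality, it holds a.a.s.

Let $\mathcal S$ be the set of vectors in $\mathbb F_p^{V_Y}$ whose support has size at most $\delta n$. Let $K$ be the size of the kernel of $M'_Y$ over $\mathbb F_p$, and let $K_0$ be the number of kernel vectors in $\mathcal S$. Extending such a vector by zeros gives a kernel vector of $M'$. So Proposition 3.1 yields $\mathbf EK_0=1+o(1)$.

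By orthogonality of characters,
$$K=p^{-r}\sum_{u,v}\chi(u^{\mathsf T}M'_Yv).$$
Restricting this sum to $v\in\mathcal S$ gives $K_0$. Since the matrix is symmetric, so does restricting it to $u\in\mathcal S$. Therefore
$$K=2K_0-p^{-r}\sum_{u,v\in\mathcal S}\chi(u^{\mathsf T}M'_Yv)+p^{-r}\sum_{u,v\notin\mathcal S}\chi(u^{\mathsf T}M'_Yv).$$

Suppose that $\mathcal G$ holds. By (2), the second term has absolute value at most $p^{-\mu(Y)n/4}$. Split the third term according to whether $H(z)\le\eta n^2$. By (8), its conditional expectation has absolute value at most
$$p^{-r}\Lambda\big(p^{r-\eta n}+p^{2n}e^{-\kappa\eta\rho n^2}\big)\le p^{-\eta n/2}+p^{3n}e^{-\kappa\eta\rho n^2}.$$
This is $o(1)$ because $n\rho\to\infty$. It follows that
$$\mathbf E[(K-1)\mathbf 1_{\mathcal G}]\le\mathbf E[2K_0-1]+o(1)=1+o(1).$$

If $M'_Y$ is singular over $\mathbb R$, then its determinant vanishes modulo $p$, and so $K\ge p$. By Markov's inequality this has probability at most $\frac1{p-1}+o(1)$. Almost surely $M'$ is block diagonal, with one block for each component. Hence
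$$\limsup_{n\to\infty}\mathbf P[\det M'=0]\le\frac k{p-1}.$$
The number $k$ does not depend on $p$, so letting $p\to\infty$ finishes the proof. ∎

### Step 3: Proof of Theorem 1.4(ii)

The upper bound on the rank follows from (1) and the law of large numbers.

For the lower bound, take $p=3$, $Y=\Omega$ and $\xi>0$. By (7) and Proposition 4.2(i), a.a.s. the types satisfy
$$\mathbf E_X|\ker_{\mathbb F_p}M|\le p^{-n}\sum_ze^{-\kappa\rho H(z)}\le p^{(\operatorname{def}(W)+2\xi)n}+o(1).$$
By Markov's inequality, a.a.s. the kernel modulo $p$ has dimension at most $(\operatorname{def}(W)+3\xi)n$. The rank over $\mathbb R$ is at least the rank modulo $p$. ∎

### Step 4: Proof of Theorem 1.2

We saw in Section 1.2.1 that (a) implies (b).

Assume (b). Then $W$ has no peninsula, by Section 1.2.1. Also, a.a.s. there is no isolated vertex, so $W$ has a light tail by Lemma 2.2(i). Suppose that $J_n(\rho)\ge\lambda>0$ along a subsequence. Lemma 2.1(i) forces $\rho\to0$ along it, and then Lemma 2.2(ii) gives a contradiction. So (c) holds.

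Assume (c). Since $J_n(\rho)\ge ne^{-n\rho}$, we have $n\rho\to\infty$. Since $J_n(\rho)\ge e^{-1}n\,\mu(D(1/n))$, the tail is light. By (3) and Lemma 2.1(i), Theorem 1.4(i) applies with $\theta=3/4$. The expected number of isolated vertices is at most $eJ_n(\rho)=o(1)$, and (a) follows. ∎

## 6 Proof of Theorem 1.3

If (a) holds, then a.a.s. $G_1$ has no isolated vertex and has a perfect fractional matching. Lemma 2.2(i) and Section 1.2.1 give (b).

Now assume (b), and fix $\lambda\ge1$.

### Step 1: Locating the hitting time

For large $n$, define $t_0$ by $J_n(t_0)=\lambda$. Then $nt_0\ge\ln(n/\lambda)\to\infty$. Lemma 2.1(i) shows that $J_n(t)\to0$ for each fixed $t>0$. So we may choose $t_1=t_1(n)\to0$ with $J_n(t_1)\to0$, and then $t_0<t_1$ for large $n$. Lemma 2.2(ii) at time $t_0$ and Markov's inequality at time $t_1$ give
$$\mathbf P\big[\tau\notin[t_0,t_1]\big]\le\frac1{1+\lambda}+o(1).\tag{10}$$

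### Step 2: Deleting two vertices

Let $G'_t$ be the subgraph of $G_t$ induced on $\{3,\dots,n\}$. Let $\mathcal B_t$ be the event that $G'_t$ is not invertible, although each of its vertices has a neighbour in $\{2,\dots,n\}$. We claim that there is $\varepsilon_n\to0$ with
$$\mathbf P[\mathcal B_t\mid X_2=y]\le\varepsilon_n\qquad\text{for all }t\in[t_0,t_1]\text{ and }y\in\Omega.\tag{11}$$

It suffices to consider an arbitrary sequence $t=t(n)\in[t_0,t_1]$. By (3) and Lemma 2.1(i) we have $\sqrt t\,J_n(3t/4)\to0$, and $J_{n-2}\le e^2J_n$ on $[0,1]$. So Theorem 1.4(i) applies to $G'_t$. Thus, with probability $1-o(1)$, the graph $G'_t$ is invertible or has an isolated vertex. On $\mathcal B_t$, such an isolated vertex must be adjacent to vertex $2$. The expected number of isolated vertices of $G'_t$ adjacent to $2$ is at most $e^3tJ_n(t)\le e^3t_1\lambda=o(1)$. This proves (11).

### Step 3: Adding the last edge

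The edge added at time $\tau$ has an end which was isolated until then. Suppose that this edge is $12$ and that this end is $1$. Then vertex $1$ is a leaf of $G_\tau$. Expanding the determinant along its row and column shows that $G_\tau$ is invertible if and only if $G'_\tau$ is. So if $G_\tau$ is not invertible, then $\mathcal B_\tau$ holds.

Condition on $X_1=x$ and $X_2=y$. The arrival time of the edge $12$ has density $W(x,y)$ on $[0,1]$, and it is independent of everything else. For fixed $t$, consider the event that $\mathcal B_t$ holds and that vertex $1$ has no neighbour in $\{3,\dots,n\}$ in $G_t$. By the Cauchy–Schwarz inequality and (11), its probability is
$$\mathbf E\Big[\mathbf 1_{\mathcal B_t}\prod_{j\ge3}\big(1-tW(x,X_j)\big)\Big]\le\sqrt{\varepsilon_n}\,\big(1-(2t-t^2)d(x)\big)^{(n-2)/2}\le e^2\sqrt{\varepsilon_n}\,e^{-n(t-t^2/2)d(x)} .$$

We sum over the fewer than $n^2$ ordered pairs that can play the role of $(1,2)$, and substitute $s=t-t^2/2$. For $t_1\le\frac12$ this gives
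$$\begin{aligned}\mathbf P\big[\tau\in[t_0,t_1],\ G_\tau\text{ not invertible}\big]&\le e^2\sqrt{\varepsilon_n}\int\!\!\int_{t_0}^{t_1}n^2d(x)\,e^{-n(t-t^2/2)d(x)}\,dt\,d\mu(x)\\&\le2e^2\sqrt{\varepsilon_n}\,J_n(t_0-t_0^2/2).\end{aligned}$$
By log-convexity and Lemma 2.1(i),
$$J_n(t_0-t_0^2/2)\le J_n(t_0)^{1-t_0}J_n(t_0/2)^{t_0}\le\lambda\,(2C_0/t_0)^{t_0}=\lambda+o(1).$$
So the probability above is $o(1)$. Together with (10), this shows that the event in (a) fails with probability at most $\frac1{1+\lambda}+o(1)$. As $\lambda$ was arbitrary, the theorem follows. ∎

## 7 Concluding remarks

### 7.1 Edge probabilities equal to one

The assumption $\rho\le1-c$ cannot be dropped from Theorems 1.2 and 1.4. The graphon of the balanced complete tripartite graph has a light tail and no peninsula, but $\mathbb G(n,W)$ has rank at most $3$. Theorem 1.3 does apply to this graphon. Its process is therefore invertible at time $\tau$ and singular again at time $1$. We do not know a criterion for the invertibility of $\mathbb G(n,W)$ that covers all $\{0,1\}$-valued graphons.

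### 7.2 Quantitative bounds

Our proof gives no rate of convergence, because it uses compactness and lets $p\to\infty$ only after $n\to\infty$. Reduction modulo a prime also says nothing about the smallest singular value. When the degrees of $W$ are bounded away from $0$, it would be interesting to obtain bounds like those of [2] for every graphon without a peninsula.
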